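\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\Db}{{\overline{\mathbb{D}}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CP}{{\mathbb{CP}^1}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\ee}{{\mathbf{e}}}
\newcommand{\eps}{\varepsilon}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Soliton entropy]{Soliton entropy: the focusing Ablowitz--Ladik and Landau--Lifshitz lattices}
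\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equilibrium thermodynamics of three integrable lattices whose
Lax spectra spread over the complex plane: the focusing Ablowitz--Ladik lattice
and the isotropic and easy-axis Landau--Lifshitz magnets. We prove a large
deviation principle for the eigenvalues. Its rate function is the soliton
entropy that had been predicted by semiclassical limits of the Bethe ansatz.

For every generalized Gibbs ensemble with a continuous potential, the free energy
and the density of states are given by a solution of Liouville's equation in the
spectral parameter. In particular, we find the eigenvalue density of the focusing
Ablowitz--Ladik lattice under its invariant product measures in closed form.
\end{abstract}

\maketitle

\section{Introduction}

It is an old idea that an integrable wave equation at positive temperature should be
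viewed as a gas of solitons, \cite{CKBT}. To turn this idea into thermodynamics, one must
know how much phase space is occupied by the configurations with a given density of
solitons. We will compute this volume for three lattices whose solitons are labelled by
complex eigenvalues. The first is the focusing Ablowitz--Ladik equation \cite{AL},
$$
-i\dot q_j=(1+|q_j|^2)(q_{j+1}+q_{j-1})-2q_j .
$$
The other two are the integrable classical spin chains of Sklyanin and Ishimori,
\cite{Skl,Ish,FT}. With a suitable spectral parameter, all three can be treated together.

\begin{definition}\label{D:models}
Each model consists of a number $c\in[0,1]$, a matrix $L(z;s)$ depending on the variable $s$
at one site, and a probability measure $d\sigma(s)$ with a parameter $h$.

(i) \emph{Ablowitz--Ladik.} Here $c=0$, $s=q\in\C$, $h>0$, and
$$
L=\frac1{\sqrt{1+|q|^2}}\begin{bmatrix} z&\bar q\\ -qz&1\end{bmatrix},\qquad
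d\sigma\propto(1+|q|^2)^{-1-h}\,d^2q .
$$

(ii) \emph{Easy-axis magnet.} Here $c=e^{-2\varrho}$ with $\varrho>0$, $s=S$ is a unit vector
in $\R^3$, $h\ge0$, and
$$
L=\frac{\sqrt c}{1-c\zeta}\begin{bmatrix}K^{-1}-\zeta K&\bar\tau\\ \zeta\tau&K-\zeta K^{-1}\end{bmatrix},
\qquad \zeta=\frac{c-z}{1-cz},\qquad d\sigma\propto K^{2h}\,dS,
$$
where $K=e^{\varrho S^3}$ and $\tau$ is the non-negative multiple of $S^1+iS^2$ for which
$|\tau|^2+K^2+K^{-2}=c+c^{-1}$.

(iii) \emph{Isotropic magnet.} Here $c=1$, $s=S$ is a unit vector, $h\geq0$, and
$$
L=1+\frac{z-1}{2}\begin{bmatrix}1+S^3&S^1-iS^2\\ S^1+iS^2&1-S^3\end{bmatrix},
\qquad d\sigma\propto e^{hS^3}\,dS .
$$

Let $\Theta_N(z)=L(z;s_1)\cdots L(z;s_N)$. The \emph{Gibbs measure} on a ring of $N$ sites is
the probability measure
$$
d\PP_N\propto|\tr\Theta_N(0)|^{2\beta}\,d\sigma(s_1)\cdots d\sigma(s_N).
$$
For the magnets, $\beta\geq0$ is arbitrary. In case (i) it would merely shift $h$, so we set $\beta=0$.
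\end{definition}

For the magnets, $-\log|\tr\Theta_N(0)|^2$ is the nearest-neighbour Hamiltonian, $\beta$ is
the inverse temperature, and $h$ is the magnetic field. In each case, $L$ is affine in $z$, is
unitary for $|z|=1$, and has determinant $z$.

\begin{definition}\label{D:eig}
Let $N$ be even. The \emph{eigenvalues} $z_1,\ldots,z_N$ are the zeros of
$$
\chi_N(z)=\tr\Theta_N(z)-2z^{N/2}.
$$
Almost surely there are $N$ of them, and they are symmetric under $z\mapsto1/\bar z$. Let
$z_j^*$ be whichever of $z_j$, $1/\bar z_j$ lies in $\Db$, and set
$\nu_N=\frac1{2N}\sum\delta_{z_j^*}$. This belongs to the weakly compact set $\M$ of positive
measures on $\Db$ with mass $\frac12$. The \emph{generalized Gibbs ensemble} with real potential
$W\in C(\Db)$ is
$$
d\PP_N^W\propto\exp\Bigl(-N\int W\,d\nu_N\Bigr)\,d\PP_N .
$$
\end{definition}

The eigenvalues are conserved by the dynamics. In case (i), they are the eigenvalues of the
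periodic five-diagonal Lax matrix (cf.\ \cite[\S11.2]{Simon}).

When the Lax matrix is self-adjoint or unitary, such ensembles are well understood. For the
Toda lattice, see Spohn \cite{Sp1}, Guionnet and Memin \cite{GuM}, and Grava, Guionnet,
Kozlowski, and Little \cite{GGKL}. The defocusing Ablowitz--Ladik lattice is treated in
\cite{Sp2,GM,MM} by comparison with the circular ensembles of \cite{KN}.

In the focusing case, the work known to us is either numerical or non-rigorous. A soliton gas
description of the isotropic magnet was proposed by Theodorakopoulos and Bacalis, \cite{TB,Th}.
Thermodynamic Bethe ansatz equations were later obtained as semiclassical limits of quantum
ones, by Koch, Caux, and Bastianello \cite{KCB} for the focusing nonlinear Schr\"odinger
equation and by Bastianello, Krajnik, and Ilievski \cite{BKI} for the magnets. The latter
authors find that solitons obey a modified Boltzmann statistics, and they leave its classical
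derivation open. Brollo \cite{Brollo} identifies the counting of extended solitons as the central
obstacle to such derivations in focusing models. Even for $W=0$, the eigenvalue density in
case (i) was studied only numerically in \cite{GGGM}. For the continuum Zakharov--Shabat operator
with white noise potential, the density was calculated by Kazakopoulos and Moustakas, \cite{KM}.

Our answers are expressed through a hyperbolic metric. We write $dA$ for area measure,
$g(z,w)=\log\bigl|\frac{1-\bar wz}{z-w}\bigr|$ for the Green function of the disk,
$\D^\circ=\D\setminus\{0,c\}$, and $\D'=\D^\circ\cup\{0\}$. The notation $u\asymp v$ means
that $u/v$ lies between two positive constants.

\begin{definition}\label{D:metric}
Let $p(z)=g(z,c)$ if $c<1$ and $p(z)=(1-|z|^2)/|1-z|^2$ if $c=1$. Put
$$
m_*=\frac{h^2|\nabla p|^2}{\sinh^2(hp)} .
$$
(Here and below, formulae at $h=0$ are understood as limits.) We denote by $m$ the solution of
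$\Delta\log m=2m$ in $\D^\circ$ that obeys $m\asymp|z|^{2\beta}m_*$.
\end{definition}

Thus $m|dz|^2$ has curvature $-1$, and $m=m_*$ when $\beta=0$. Such metrics are classical,
\cite{Heins}; existence and uniqueness of $m$ will also come out of our argument.

The paper proceeds as follows. In Section~\ref{s2}, we rewrite the three models in terms of
random Blaschke--Potapov products.

Section~\ref{s3} contains the one exact computation on which everything rests. It concerns
the product of two factors whose zeros are allowed to move in the disk.

In Section~\ref{s4}, we use it to embed the transfer operator of a generalized Gibbs ensemble
in a commuting family indexed by a point of the disk. As a function of that point, the leading
eigenvalue leads to the unique bounded solution $f_W$ of the Liouville equation
\begin{equation}\label{E:TBA}
\Delta f=m\,\bigl(1-e^{-W-2f}\bigr)\quad\text{in }\D^\circ .
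\end{equation}

In Section~\ref{s5}, we deduce the formula for the free energy (Theorem~\ref{T:free}):
$$
\lim_{N\to\infty}\tfrac1N\log\int e^{-N\int W\,d\nu_N}\,d\PP_N=f_W(0).
$$

The main result is Theorem~\ref{T:LDP} in Section~\ref{s6}. It says that $\nu_N$ obeys a large
deviation principle, and that the rate at $d\nu=\rho\,dA$ is
\begin{equation}\label{E:rate}
\int_\D\Bigl[\rho\log\frac{\pi\rho}{m\gamma_\nu}-\rho+\frac{m\gamma_\nu}{\pi}\Bigr]dA,
\qquad\text{where}\quad
\gamma_\nu(z)=\tfrac12g(z,0)-\int_\D g(z,w)\,d\nu(w).
\end{equation}
We then identify the density of states of each $\PP^W_N$ and compare \eqref{E:rate} with the
prediction of \cite{BKI}. The easy-plane magnet, which is also discussed there, is not covered
by our results.

\section{Blaschke--Potapov Products.}\label{s2}

For $a\in\D$ and a rank-one orthogonal projection $P$ on $\C^2$, let
$$
b_a(z)=\frac{1-\bar a}{1-a}\,\frac{z-a}{1-\bar az},\qquad B_a(z)=1-P+b_a(z)P .
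$$
Note that $B_a(1)=1$. The symbol $\E$ means that the projections in all factors are
independent and uniformly distributed. Points of $\CP$ are represented by unit row vectors
$\xi$, on which matrices act from the right. We have
\begin{equation}\label{E:t}
\|\xi B_a(z)\|^2=1-t+t|b_a(z)|^2,\qquad t=\|\xi P\|^2,
\end{equation}
and $t$ is uniformly distributed on $[0,1]$.

Given a product $\Theta$ of such factors, define
$$
k(\xi,\Theta)=\begin{cases}\|\xi\Theta(c)\|^{2h-2}&:c<1\\
\exp\bigl(-2h\Re\,\xi\,\partial_z\Theta(1)\,\xi^*\bigr)&:c=1.\end{cases}
$$
This is a cocycle: $k(\xi,\Theta\tilde\Theta)=k(\xi,\Theta)\,k(\xi\Theta(c),\tilde\Theta)$.
Put $k_*(a)=k(\xi,b_a\Id)$ and $\lambda_*(a)=\E\,k(\xi,B_a)$. By \eqref{E:t}, and since
$b_a'(1)=(1-|a|^2)/|1-a|^2$,
\begin{align*}
k_*&=e^{-(2h-2)p}, & \lambda_*&=\frac{1-e^{-2hp}}{h(1-e^{-2p})}\leq1+2p &&\text{if }c<1,\\
k_*&=e^{-2hp}, & \lambda_*&=\frac{1-e^{-2hp}}{2hp}\leq1 &&\text{if }c=1 .
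\end{align*}
In both cases, $\log k_*$ is harmonic in $\D^\circ$ and
\begin{equation}\label{E:mstar}
m_*(a)=\frac{4k_*(a)}{(1-|a|^2)^2\lambda_*(a)^2}.
\end{equation}

\begin{lemma}\label{L:gauge}
Let $\ee=[0,1]$ and let $\mathcal B_N$ be a product of $N$ independent copies of $B_0$. If
$F\geq0$ is unchanged by right multiplication of its argument by constant unitary matrices, then
$$
\int F(\Theta_N)\,d\sigma^N=\lambda_*(0)^{-N}\,\E\bigl[k(\ee,\mathcal B_N)F(\mathcal B_N)\bigr].
$$
\end{lemma}

\begin{proof}
As $L$ is affine, unitary on the circle, and has determinant $z$, it factors as
$L=(1-P+zP)U$ with $U=L(1)$. By inspection, $\ee L(c)$ is a positive multiple of $\ee$.

We first check that under $\sigma$, the law of $P$ is proportional to $k(\ee,B_0)\,dP$. In
case (i), $dP\propto(1+|q|^2)^{-2}d^2q$ and $k=(1+|q|^2)^{1-h}$. In case (ii), the identity
$L(c)L(c)^*=1-(1-c^2)P$ shows that $P_{22}$ is an affine function of $K^2$, with range $[0,1]$,
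and that $P_{21}$ has the argument of $-\tau$. Thus $dP\propto K^2dS$, while $k=(cK^2)^{h-1}$.
In case (iii), $k=e^{-h(1-S^3)}$.

Now let $V_j=U_1\cdots U_j$ and $\tilde P_j=V_{j-1}P_jV_{j-1}^{-1}$. Then
$\Theta_j=\tilde B_1\cdots\tilde B_jV_j$, where $\tilde B_i=1-\tilde P_i+z\tilde P_i$. Given
$s_1,\ldots,s_{j-1}$, the projection $\tilde P_j$ has density
$k(\ee V_{j-1}^{-1},\tilde B_j)/\lambda_*(0)$. Since $\ee\Theta_{j-1}(c)$ is a multiple of
$\ee$, we have $\ee V_{j-1}^{-1}=\ee\tilde B_1(c)\cdots\tilde B_{j-1}(c)$ in $\CP$. The cocycle
identity finishes the proof.
\end{proof}

The matrix $L(0;s)$ has rank one and norm one. Therefore, with $s_{N+1}=s_1$,
$$
|\tr\Theta_N(0)|^{2\beta}=\prod_{j=1}^NJ(s_j,s_{j+1}),\qquad
J(s,s')=\|L(0;s)L(0;s')\|^{2\beta}\leq1 .
$$

\begin{lemma}\label{L:J}
We have $\int J(s,s')J(s',s'')\,d\sigma(s')\asymp1$. For $n<N$, the conditional law of
$s_1,\ldots,s_n$ under $\PP_N$, given the other sites, is at most $C^n\sigma^n$.
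\end{lemma}

\begin{proof}
Only the magnets need to be considered. The function $\|L(0;s)L(0;s')\|^2$ is real analytic,
since the norm agrees with the Hilbert--Schmidt norm. It does not vanish identically in either
variable, because the values of $L(0;\cdot)$ at the two poles of the sphere add up to the
identity. So the integral is a positive continuous function of $(s,s'')$, and the first claim
follows by compactness. Iterating it bounds the normalizing constant of the conditional law
from below by $C^{-n}$.
\end{proof}

\section{Two Factors.}\label{s3}

The first part of the next proposition is known: refactorization of $B_aB_{a'}$ is a
symplectic Yang--Baxter map, \cite{RV,KP}. The second part, which resembles Harish-Chandra's
limit formula for orbital integrals, is the source of Liouville's equation.

We use the variable $x=i\frac{1+z}{1-z}$ in the upper half-plane and write $\alpha$ for the
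image of $a$. Then
$$
B_a=\frac{x-X}{x-\bar\alpha},\qquad X=\Re\alpha+i(\Im\alpha)(2P-1).
$$
So $B_aB_{a'}$ is a ratio of two monic quadratic polynomials in $x$. We call a function of
$B_aB_{a'}$ \emph{smooth} if it is a smooth function of their coefficients.

\begin{prop}\label{P:two}
{\rm(i)} The random products $B_aB_{a'}$ and $B_{a'}B_a$ have the same law.

{\rm(ii)} Let $F$ be smooth near the set of products with $a=a'=a_0$. Suppose that
$\E F(B_aB_{a'})=\lambda(a)\lambda(a')$ for $a,a'$ near $a_0$, where $\lambda$ is smooth and
positive. Then $\psi(a)=(1-|a|^2)\lambda(a)$ obeys
$$
\psi^2\,\Delta\log\psi=-4F(b_{a}\Id)\quad\text{at }a=a_0 .
$$
\end{prop}

\begin{proof}
After a real translation of $x$, we may write $\alpha=iy+\delta$ and $\alpha'=iy-\delta$ with
$y>0$. The matrices $X$, $X'$ are quaternions:
$$
X=\Re\delta+\mathbf u,\qquad X'=-\Re\delta+\mathbf v,
$$
where $\mathbf u,\mathbf v\in\mathfrak{su}(2)=\R^3$ are independent and uniform on the spheres
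of radii $y\pm\Im\delta$. Let $\mathbf p=\mathbf u+\mathbf v$ and split $XX'=s+\mathbf q$ into
its scalar and vector parts. Then
$$
B_aB_{a'}=\frac{x^2+s+\mathbf q-x\mathbf p}{(x+iy)^2-\bar\delta^2}.
$$
Taking the determinant of the numerator for real $x$ gives
$$
x^4+(2s+|\mathbf p|^2)x^2-2(\mathbf p\cdot\mathbf q)x+s^2+|\mathbf q|^2
=\bigl|(x-iy)^2-\delta^2\bigr|^2 .
$$
Hence $s$, $\mathbf p\cdot\mathbf q$, and $|\mathbf q|^2$ are polynomials in $r=|\mathbf p|^2$,
$\delta^2$, and $\bar\delta^2$. Conjugation by $SU(2)$ rotates the pair $(\mathbf p,\mathbf q)$,
and two pairs with the same inner products differ by a rotation. Thus $r$ and $\delta^2$
determine the product up to conjugation. The law of the product is conjugation invariant.
Moreover, $\mathbf u\cdot\mathbf v$ is uniformly distributed on its range, so $r$ is uniform on
$[4(\Im\delta)^2,4y^2]$. None of this changes under $\delta\mapsto-\delta$, which proves (i).

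For (ii), take $iy$ to be the image of $a_0$. We may average $F$ over conjugations. By
Schwarz's theorem \cite{Schwarz}, a smooth function invariant under a compact linear group is a
smooth function of the basic polynomial invariants. So the average equals $\Phi(r,\delta^2)$
with $\Phi$ smooth. Writing $\Psi(\alpha)=(\Im\alpha)\lambda(a)$, we obtain
$$
\Psi(iy+\delta)\Psi(iy-\delta)=\frac14\int_{4(\Im\delta)^2}^{4y^2}\Phi(r,\delta^2)\,dr
=\Psi(iy)^2+\Re(C\delta^2)-(\Im\delta)^2\Phi(0,0)+O(|\delta|^4)
$$
for some constant $C$. When $r=\delta=0$, we have $\mathbf v=-\mathbf u$ and the product is
$\frac{x-iy}{x+iy}\Id=b_{a_0}\Id$. Taking the Laplacian in $\delta$ of the logarithm at
$\delta=0$ therefore yields
$$
\Psi^2\Delta_\alpha\log\Psi=-F(b_{a_0}\Id).
$$
It remains to substitute $\Psi=\psi/|1-a|^2$ and $|d\alpha/da|=2/|1-a|^2$.
\end{proof}

\section{Liouville's Equation.}\label{s4}

We begin with a convenient class of potentials.

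\begin{definition}
A potential is \emph{elementary} if it is a finite sum
$$
W(z)=2\sum_i\kappa_i\int g(z,w)\,d\ell_i(w),
$$
where $\kappa_i\in\R$ and $\ell_i$ is the uniform probability measure on a circle
$\Gamma_i\subset\D^\circ$. We write $W^\sharp$ for the same sum with $|\kappa_i|$ in place of
$\kappa_i$.
\end{definition}

These functions are continuous and $|W|\le W^\sharp\leq C(1-|z|)$. They are dense in
$C_0(\D)$. Indeed, if a measure annihilates all of them, then its Green potential has mean zero
on every circle in $\D^\circ$, and so vanishes almost everywhere. Every $W\in C(\Db)$ splits as
$W_0+H$ with $W_0\in C_0(\D)$ and $H$ harmonic.

Fix an elementary $W$. Let $\Omega$ be the compact space of tuples
$\omega=(\xi,\xi',(\omega_i))$, where $\xi,\xi'\in\CP$ and $\omega_i$ is a probability measure on
$\Gamma_i\times\CP$ with first marginal $\ell_i$. A product $\Theta$ acts on $\Omega$ by
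$\xi\mapsto\xi\Theta(c)$, $\xi'\mapsto\xi'\Theta(0)$, and by pushing $\omega_i$ forward under
$(z,\eta)\mapsto(z,\eta\Theta(z))$. The weight
$$
w(\omega,\Theta)=k(\xi,\Theta)\,\|\xi'\Theta(0)\|^{2\beta}\,
\exp\Bigl(2\sum_i\kappa_i\int\log\|\eta\Theta(z)\|\,d\omega_i(z,\eta)\Bigr)
$$
is a cocycle for this action. For $a\in\mathcal A=\D'\setminus\bigcup\Gamma_i$, we define
$$
T_aF(\omega)=\E\bigl[w(\omega,B_a)F(\omega B_a)\bigr].
$$
These are analogues of the Hecke operators of Etingof, Frenkel, and Kazhdan,
\cite{EFK1,EFK2}, who showed that their operators commute and obey differential equations in
the parameter $a$.

Each $T_a$ is a positive operator on $C(\Omega)$ with $T_a1>0$. For $a\neq0$, this is clear,
since all the matrices involved are invertible. For $a=0$, the integrand is continuous at a
given $\omega$ for almost every $P$, and it is uniformly integrable by \eqref{E:t}. (Recall that
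$h>0$ when $c=0$.) By the cocycle identity and Proposition~\ref{P:two}(i), the operators $T_a$
commute.

By an \emph{eigenmeasure} we mean a probability measure $\mu$ on $\Omega$ such that
$T_a^*\mu=\lambda(a)\mu$ for all $a\in\mathcal A$. The following argument goes back to Krein and
Rutman, \cite{KR}.

\begin{lemma}\label{L:Krein}
Let $\mathcal K\neq\{0\}$ be a weakly closed convex cone of positive measures on $\Omega$ that
is invariant under every $T_a^*$. Then $\mathcal K$ contains an eigenmeasure.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, we may assume that $\mathcal K$ is minimal. The
Schauder--Tychonoff theorem, applied to $\mu\mapsto T_a^*\mu/\int T_a1\,d\mu$ on the
probability measures in $\mathcal K$, gives an eigenvector of $T_a^*$. The elements of
$\mathcal K$ with the same eigenvalue form a closed convex cone, which is invariant by
commutativity. So it is all of $\mathcal K$.
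\end{proof}

\begin{lemma}\label{L:Liou}
Given an eigenmeasure, $\lambda$ extends continuously to $\D'$ and $\lambda\asymp\lambda_*$. The
function $\psi=(1-|a|^2)\lambda$ is a distributional solution of
\begin{equation}\label{E:psi}
\Delta\log\psi=-4k_*|a|^{2\beta}e^{-W}\psi^{-2}\quad\text{in }\D^\circ .
\end{equation}
\end{lemma}

\begin{proof}
The formula $\lambda(a)=\int\E\,w(\omega,B_a)\,d\mu$ holds on $\mathcal A$ and makes sense on all
of $\D'$. By \eqref{E:t}, the exponential factor in $w$ lies between $e^{-W^\sharp(a)}$ and
$e^{W^\sharp(a)}$. This gives $\lambda\asymp\lambda_*$ when $\beta=0$. If $\beta>0$, then $c>0$.
The factor $\|\xi'B_a(0)\|^{2\beta}$ is at most one and is bounded below for $|a|\geq c/2$. For
$|a|\leq c/2$, its mean is at least $1/(1+\beta)$, and there $k\asymp1$. So again
$\lambda\asymp\lambda_*$. Continuity at $0$ follows from \eqref{E:t} by dominated convergence.

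On $\mathcal A\setminus\{0\}$, the function $\lambda$ is smooth and Proposition~\ref{P:two}(ii)
applies to $F(\Theta)=\int w(\omega,\Theta)\,d\mu$. Indeed,
$\E F(B_aB_{a'})=\int T_aT_{a'}1\,d\mu=\lambda(a)\lambda(a')$. As
$F(b_a\Id)=k_*(a)|a|^{2\beta}e^{-W(a)}$, we obtain \eqref{E:psi} off the circles $\Gamma_i$.

For $z\in\Gamma_i$ and $t<1$,
$$
\bigl|\nabla_a\log\bigl(1-t+t|b_a(z)|^2\bigr)\bigr|\leq\frac{Ct|b_a(z)|}{1-t+t|b_a(z)|^2}
\leq\frac{C}{\sqrt{1-t}} ,
$$
and the right-hand side is integrable in $t$. By dominated convergence, $\lambda$ is $C^1$
throughout $\D^\circ$. Thus the boundary terms on the two sides of each circle cancel in
Green's formula, and \eqref{E:psi} holds across the circles.
\end{proof}

Choose an eigenmeasure for $W=0$, and let $\lambda_0$ and $\psi_0$ be the associated functions.
Put $m=4k_*|a|^{2\beta}\psi_0^{-2}$. By \eqref{E:mstar} and Lemma~\ref{L:Liou}, this has the
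properties listed in Definition~\ref{D:metric}, and $\Delta\log\psi_0=-m$.

\begin{lemma}\label{L:max}
Let $u$ be continuous and bounded above on $\D^\circ$. If there is $\eta>0$ so that
$\Delta u\geq\eta mu$ on $\{u>0\}$ in the sense of distributions, then $u\leq0$.
\end{lemma}

\begin{proof}
Let $\phi=C-\log\psi_0+g(\cdot,0)+g(\cdot,c)$, omitting the last term if $c=1$. Then
$\Delta\phi=m$. By the bounds on $\lambda_*$ in Section~\ref{s2}, $\phi\to\infty$ at
$\partial\D^\circ$, so we can choose $C$ to make $\phi\geq0$. For $\delta>0$, the set
$\{u-\eta\delta\phi>\delta\}$ is relatively compact in $\D^\circ$, and $u-\eta\delta\phi$ is
subharmonic on it. Hence it is empty. Now send $\delta\to0$.
\end{proof}

\begin{prop}\label{P:PDE}
For each $W\in C(\Db)$, equation \eqref{E:TBA} has a unique bounded continuous distributional
solution $f_W$. It extends continuously to $\D'$. Moreover,
\begin{enumerate}
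\item[(i)] $\|f_W-f_{V}\|_\infty\leq\frac12\|W-V\|_\infty$;
\item[(ii)] $f_{W+H}=f_W-\frac12H$ if $H\in C(\Db)$ is harmonic;
\item[(iii)] $W\mapsto f_W(0)$ is G\^ateaux differentiable;
\item[(iv)] if $W$ is elementary, then $|f_W|\leq\frac12W^\sharp$ and every eigenmeasure has
$\lambda=\lambda_0e^{f_W}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $f_W$ and $f_V$ are bounded solutions and let
$u=f_W-f_V-\frac12\|W-V\|_\infty$. Then $(W+2f_W)-(V+2f_V)\geq2u$, so Lemma~\ref{L:max} applies
to $u$. This proves (i) and uniqueness. It also shows that $m$ is unique: if $\tilde m$ were
another choice, then $\frac12\log(m/\tilde m)$ would be a bounded solution with $W=0$.

For elementary $W$, Lemmas~\ref{L:Krein} and~\ref{L:Liou} provide the bounded solution
$\log(\lambda/\lambda_0)$. Part (ii) is immediate from the equation. Existence for general $W$
now follows from density and (i). To complete (iv), note that $W^\sharp$ is superharmonic and
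apply Lemma~\ref{L:max} to $u=\pm f_W-\frac12W^\sharp$.

For (iii), let $d_t=(f_{W+tV}-f_W)/t$. By (i), $|d_t|\leq\frac12\|V\|_\infty$, and so
$$
\Delta d_t=me^{-W-2f_W}\bigl(V+2d_t+O(t)\bigr)
$$
uniformly on $\D^\circ$. Lemma~\ref{L:max}, applied to $\pm(d_t-d_{t'})-C(|t|+|t'|)$, shows that
$d_t$ converges uniformly as $t\to0$. The limit is the unique bounded solution of the linearized
equation, and so is linear in $V$.
\end{proof}

We have not shown that $T_0$ has a spectral gap, nor that the eigenmeasure is unique. It is
enough that all eigenmeasures have the same eigenvalue.

\begin{prop}\label{P:growth}
If $W$ is elementary, then uniformly in $\omega\in\Omega$,
$$
\tfrac1N\log T_0^N1(\omega)\to\log\lambda_0(0)+f_W(0).
$$
\end{prop}

\begin{proof}
Let $0<s<\lambda_0(0)e^{f_W(0)}$. The cone $\{\mu\geq0:T_0^*\mu\leq s\mu\}$ is invariant under all
$T_a^*$, and it contains no eigenmeasure by Proposition~\ref{P:PDE}(iv). So it is $\{0\}$. It
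follows that the convex cone $\{T_0F-sF:F\geq0\}$ contains a strictly positive function, since
otherwise the Hahn--Banach theorem would give a probability measure with $T_0^*\mu\leq s\mu$.
After adding a small constant to $F$, we have $F>0$ and $T_0F\geq sF$. Therefore
$T_0^N1\geq s^N\min F/\max F$.

For $s>\lambda_0(0)e^{f_W(0)}$, the same argument applied to $\{\mu\geq0:T_0^*\mu\geq s\mu\}$ gives
$F>0$ with $T_0F\leq sF$. Therefore $T_0^N1\leq s^N\max F/\min F$.
\end{proof}

\section{Free Energy.}\label{s5}

Proposition~\ref{P:growth} concerns $\log\|\ee\Theta_N\|$, while the eigenvalues are determined by
$\log|\chi_N|$. We will show that the difference cannot be seen on the scale of large deviations.
A sequence of events is called \emph{negligible} if its $\PP_N$-probability is $O(e^{-MN})$ for
every $M$.

We use the following fact, \cite[Theorem~1.1]{GHS}. If a real analytic map from a connected
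manifold is a submersion at one point, then it carries each compactly supported measure with
bounded density to a measure with density in $L^r$ for some $r>1$.

\begin{lemma}\label{L:dens}
Fix distinct $\zeta_1,\ldots,\zeta_l\in\D^\circ$ and a square root of each. There is an $n$ so
that, under $\sigma^n$, the tuple $\bigl(\zeta_i^{-n/2}\Theta_n(\zeta_i)\bigr)_{i\leq l}$ has a
bounded, compactly supported density with respect to Haar measure on $SL(2,\C)^l$.
\end{lemma}

\begin{proof}
Let $D=\diag(z,1)$. Near $q=0$, or near the north pole, there is a complex coordinate $v$ in which
$$
L=D+\begin{bmatrix}0&(1-cz)\bar v\\ (c-z)v&0\end{bmatrix}+O(|v|^2).
$$
So at $v_1=\cdots=v_{2l}=0$,
$$
d\Theta_{2l}\,\Theta_{2l}^{-1}=\sum_{j=1}^{2l}
\begin{bmatrix}0&(1-cz)z^{j-1}\,d\bar v_j\\ (c-z)z^{-j}\,dv_j&0\end{bmatrix}.
$$
The $2l$ points $\bar\zeta_i$, $1/\zeta_i$ are distinct. By polynomial interpolation, the values
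of this differential at $\zeta_1,\ldots,\zeta_l$ therefore fill out $\mathfrak p^l$, where
$\mathfrak p\subset\mathfrak{sl}(2,\C)$ is the complex hyperplane of off-diagonal matrices.

Now take $4l+1$ sites, with all $v_j=0$ except for a small non-zero $v$ at the middle site. The
image of the differential contains
$\bigoplus_i\bigl(\mathfrak p+\Ad(D^{2l}L)|_{z=\zeta_i}\mathfrak p\bigr)$, where $L$ is the middle
factor. This is all of $\mathfrak{sl}(2,\C)^l$, because only diagonal and anti-diagonal matrices
preserve $\mathfrak p$.

For the magnets, the fact quoted above now gives a density in $L^r$, $r>1$, for $n=4l+1$. In
case (i), write $q=e^{i\varphi}\tan\theta$. Then $L$ is analytic in $(\theta,\varphi)\in\R^2$, and
$\sigma$ has density proportional to $\cos^{2h-1}\theta\sin\theta$ on $[0,\frac\pi2]\times[0,2\pi]$.
This lies in $L^r$ for some $r>1$. By the same fact and H\"older's inequality, each set
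$E\subset SL(2,\C)^l$ has probability at most $C|E|^\eta$ for some $\eta>0$. So the density is
again in $L^r$ for some $r>1$. In all cases the support is compact, and by Young's inequality a
sufficiently high convolution power is bounded.
\end{proof}

\begin{lemma}\label{L:close}
Let $\phi_N(z)$ be either $|\chi_N(z)|$ or $\|\ee\Theta_N(z)\|$. For each $\delta>0$, the event
$$
\int_\D\bigl|\log\phi_N-\log\|\Theta_N\|\bigr|\,dA>\delta N
$$
is negligible.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and let $E_N=\{z\in\D:\phi_N(z)<e^{-\eta N}\|\Theta_N(z)\|\}$. We first show that
for distinct $\zeta_1,\ldots,\zeta_l\in\D^\circ$,
\begin{equation}\label{E:small}
C(\zeta_1,\ldots,\zeta_l):=\sup_N\,e^{\eta lN/2}\,\PP_N(\zeta_1,\ldots,\zeta_l\in E_N)<\infty .
\end{equation}
Take $n$ from Lemma~\ref{L:dens} and condition on $s_{n+1},\ldots,s_N$. Write
$\zeta_i^{-N/2}\Theta_N(\zeta_i)=X_iY_i$, where $X_i\in SL(2,\C)$ comes from the first $n$ sites. By
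Lemmas~\ref{L:J} and~\ref{L:dens}, $(X_1,\ldots,X_l)$ has a bounded density on a fixed compact set.
Dividing by $\|Y_i\|\geq1$, we see that $\zeta_i\in E_N$ implies
$$
|\tr(X_iY)+y|\leq Ce^{-\eta N}
$$
for some matrix $Y$ of norm one and some number $y$, both determined by $Y_i$. The compact set is
covered by two charts, in each of which $X_{11}$ or $X_{12}$ is bounded away from zero and three
entries serve as coordinates. Multiplied by that entry, $\tr(XY)+y$ becomes a polynomial of degree
at most two, with a coefficient that is bounded below. By the Remez inequality, the set of $X$
obeying the displayed bound has measure $O(e^{-\eta N/2})$. This proves \eqref{E:small}.

Choose $C_0$ so that the tuples in $\D^l$ with $C(\zeta_1,\ldots,\zeta_l)>C_0$ have measure less than
$\frac12\eta^l$. If $|E_N|>\eta$, then the other tuples in $E_N^l$ have measure at least
$\frac12\eta^l$. By Fubini's theorem,
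$$
\tfrac12\eta^l\,\PP_N(|E_N|>\eta)\leq\pi^lC_0e^{-\eta lN/2}.
$$
As $l$ is arbitrary, the event $|E_N|>\eta$ is negligible.

Suppose now that $|E_N|\leq\eta$. In $\D$ we have $\phi_N\leq4\|\Theta_N\|$ and
$|z|^{N/2}\leq\|\Theta_N\|\leq1$. The subharmonic function $\frac1N\log\phi_N$ is at most $\log8$ for
$|z|\leq2$, and it is at least $-2$ somewhere in $\D$. Such functions form a relatively compact,
and hence uniformly integrable, subset of $L^1(\D)$. So the contribution of $E_N$ to the integral,
divided by $N$, is uniformly small as $\eta\to0$. The rest of the disk contributes at most
$\pi(\eta N+\log4)$.
\end{proof}

\begin{theorem}\label{T:free}
For each of the three models and every $W\in C(\Db)$,
$$
\lim_{N\to\infty}\frac1N\log\int e^{-N\int W\,d\nu_N}\,d\PP_N=f_W(0).
$$
\end{theorem}

\begin{proof}
The function $\frac1N\log\|\ee\Theta_N\|$ is subharmonic in $\C$, vanishes on the unit circle, and
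is at most $\log^+|z|$. So there is a positive measure $\tilde\nu_N$ on $\D$, of mass at most one,
such that
$$
\tfrac1N\log\|\ee\Theta_N(z)\|=-\int g(z,w)\,d\tilde\nu_N(w)\quad\text{for }z\in\D .
$$
We first prove the theorem with $\tilde\nu_N$ in place of $\nu_N$, for $W\in C_0(\D)$. Both sides are
Lipschitz in $W$, so we may take $W$ elementary. Then the unnormalized integral is
$$
Z_N(W)=\int\exp\Bigl(2\sum_i\kappa_i\int\log\|\ee\Theta_N\|\,d\ell_i\Bigr)
\prod_{j=1}^NJ(s_j,s_{j+1})\,d\sigma^N .
$$
Replacing $\Theta_N$ by $\Theta_{N-1}$ changes the exponent by at most $W^\sharp(0)$. We can then
integrate out $s_N$ using Lemma~\ref{L:J}. What remains of the product is
$$
\prod_{j=1}^{N-2}J(s_j,s_{j+1})=\|\Theta_{N-1}(0)\|^{2\beta}
=(1+\beta)\int\|\xi'\Theta_{N-1}(0)\|^{2\beta}\,d\xi',
$$
with $\xi'$ uniform on $\CP$. Thus by Lemma~\ref{L:gauge},
$$
Z_N(W)\asymp\lambda_*(0)^{-N}\int T_0^{N-1}1\bigl(\ee,\xi',(\ell_i\otimes\delta_{\ee})\bigr)\,d\xi' .
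$$
Proposition~\ref{P:growth} now gives $\frac1N\log[Z_N(W)/Z_N(0)]\to f_W(0)$, as required.

We turn to $\nu_N$. By density, we may assume that $W$ is smooth and independent of $|z|$ near the
unit circle. It then extends smoothly to the Riemann sphere by $W(1/\bar z)=W(z)$. The function
$\gamma_N=\frac1N\log|z^{-N/2}\chi_N|$ has the same symmetry, and
$\frac1{2\pi}\Delta\gamma_N=\frac1N\sum\delta_{z_j}-\frac12\delta_0-\frac12\delta_\infty$. Hence
$$
\frac1{2\pi}\int_\D\gamma_N\,\Delta W\,dA=\int W\,d\nu_N-\tfrac12W(0).
$$
Write $W=W_0+H$ as before and let $\tilde\gamma_N=\frac1N\log\|z^{-N/2}\ee\Theta_N\|$. Since
$-2\pi W_0$ is the Green potential of $\Delta W$,
$$
\frac1{2\pi}\int_\D\tilde\gamma_N\,\Delta W\,dA=\int W_0\,d\tilde\nu_N-\tfrac12W_0(0).
$$
Subtracting these and using Lemma~\ref{L:close}, we see that the bounded quantity
$$
\Bigl|\int W\,d\nu_N-\int W_0\,d\tilde\nu_N-\tfrac12H(0)\Bigr|
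$$
exceeds any given $\delta>0$ only on a negligible event. So the limit exists and equals
$f_{W_0}(0)-\frac12H(0)=f_W(0)$.
\end{proof}

\section{Entropy and the Density of States.}\label{s6}

Our last task is to compute the Legendre transform of the free energy,
$$
I(\nu)=\sup_{W\in C(\Db)}\Bigl[-\int W\,d\nu-f_W(0)\Bigr],\qquad\nu\in\M .
$$
The natural variable for this is the pseudo-energy $\eps_W=W+2f_W$. With $\gamma_\nu$ as in
\eqref{E:rate}, let
$$
\mathcal E(\nu,\eps)=-\int\eps\,d\nu+\frac1\pi\int_\D m\gamma_\nu\,(1-e^{-\eps})\,dA .
$$
Suppose that $f_W$ is given by the integral form of \eqref{E:TBA},
\begin{equation}\label{E:Green}
f_W(z)=-\frac1{2\pi}\int_\D g(z,w)\,m(w)\bigl(1-e^{-\eps_W(w)}\bigr)\,dA(w).
\end{equation}
Substituting $W=\eps_W-2f_W$ then shows, whenever Fubini's theorem applies, that
\begin{equation}\label{E:dual}
-\int W\,d\nu-f_W(0)=\mathcal E(\nu,\eps_W).
\end{equation}

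We record some bounds that follow from Definition~\ref{D:metric}. The function $m$ is locally
integrable in $\D$ and lies in $L^r_{\rm loc}(\D')$ for some $r>1$. Near the unit circle,
$m\leq C(1-|z|)^{-2}$, and a matching lower bound holds outside any neighbourhood of $z=1$.

\begin{lemma}\label{L:bal}
Let $\nu\in\M$. If $\gamma_\nu\geq0$ almost everywhere and $m\gamma_\nu\in L^1$, then
$\int_\D H\,d\nu=\frac12H(0)$ for all harmonic $H\in C(\Db)$. In particular, $\nu(\partial\D)=0$.
\end{lemma}

\begin{proof}
For $w\in\D$, the measure $g(re^{i\theta},w)\,d\theta/(2\pi\log\frac1r)$ has mass at most one. As
$r\to1$, it converges to the harmonic measure of $w$. By dominated convergence, the positive measures
$\gamma_\nu(re^{i\theta})\,d\theta/(2\pi\log\frac1r)$ converge weakly to the absolutely continuous
measure on the circle that represents $H\mapsto\frac12H(0)-\int_\D H\,d\nu$. If this limit were
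non-zero, it would charge a closed arc not containing $1$. Then $\int m\gamma_\nu\,dA$ would diverge
at least as fast as $\int dr/(1-r)$. For the last claim, take $H=1$.
\end{proof}

We call $\nu\in\M$ \emph{admissible} if $d\nu=\rho\,dA$ for some density $\rho$,
$\gamma_\nu\geq0$ almost everywhere, and $m\gamma_\nu\in L^1$.

\begin{lemma}\label{L:adm}
For every $\nu\in\M$ and $\eps\in C_c(\D')$, we have $\mathcal E(\nu,\eps)\leq I(\nu)$. If
$I(\nu)<\infty$, then $\nu$ is admissible.
\end{lemma}

\begin{proof}
Given $\eps$, let $f\in C_0(\D)$ be the right-hand side of \eqref{E:Green} with $\eps$ in place of
$\eps_W$, and put $W=\eps-2f$. Then $f$ solves \eqref{E:TBA}, so $f=f_W$ and $\eps=\eps_W$. As
$m\in L^r_{\rm loc}(\D')$, Fubini's theorem applies, and \eqref{E:dual} gives the first claim.

By bounded convergence, the inequality extends to $\eps=t1_E$, for $t\in\R$ and compact
$E\subset\D'$. Assume $I(\nu)<\infty$. Sending $t\to-\infty$ shows that $\gamma_\nu\geq0$ almost
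everywhere and that $\nu$ is absolutely continuous on $\D'$. When $0<c<1$, there is no atom at $c$,
for this would make $\gamma_\nu$ negative nearby. Taking $t=1$ shows that $m\gamma_\nu\in L^1$.
Lastly, Lemma~\ref{L:bal} excludes mass on the circle.
\end{proof}

\begin{lemma}\label{L:dual}
If $\nu$ is admissible, then \eqref{E:dual} holds for every $W\in C(\Db)$.
\end{lemma}

\begin{proof}
Both sides are continuous in $W$. By Proposition~\ref{P:PDE}(ii) and Lemma~\ref{L:bal}, neither
changes when a harmonic function is added to $W$. So we may assume that $W$ is elementary.
Proposition~\ref{P:PDE}(iv) then gives $|\eps_W|\leq C(1-|z|)$. Thus $F=m(1-e^{-\eps_W})$ is
locally integrable in $\D$ and is $O((1-|z|)^{-1})$ near the circle. In particular, its Green
potential tends to zero there, as does $f_W$.

The difference of the two sides of \eqref{E:Green} is therefore harmonic in $\D^\circ$ and vanishes
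on the circle. The mean of its modulus over a circle of radius $r$ about a puncture is
$o(\log\frac1r)$, so the punctures are removable. Hence \eqref{E:Green} holds on $\D^\circ$, and by
continuity on $\D'$. Fubini's theorem applies because $\gamma_\nu\geq0$ implies
$$
\iint g(z,w)|F(w)|\,d\nu(z)\,dA(w)\leq\tfrac12\int g(w,0)|F(w)|\,dA(w)<\infty .
$$
This gives \eqref{E:dual}.
\end{proof}

For non-negative functions $\rho$ and $\rho'$, we write
$$
\mathcal H(\rho\,|\,\rho')=\int_\D\bigl[\rho\log(\rho/\rho')-\rho+\rho'\bigr]\,dA\in[0,\infty].
$$
The integrand is the supremum of $-\eps\rho+\rho'(1-e^{-\eps})$ over $\eps\in\R$.

\begin{theorem}\label{T:LDP}
For each of the three models, the laws of $\nu_N$ under $\PP_N$ obey a large deviation principle
on $\M$ with speed $N$ and rate function
$$
I(\nu)=\begin{cases}
\mathcal H\bigl(\rho\,\big|\,\frac1\pi m\gamma_\nu\bigr)&:d\nu=\rho\,dA\text{ and }\gamma_\nu\geq0\text{ a.e.}\\
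\infty&:\text{otherwise.}\end{cases}
$$
\end{theorem}

\begin{proof}
We use the G\"artner--Ellis theorem in the form \cite[Corollary~4.6.14]{DZ}. It says that an
exponentially tight sequence of laws on a locally convex space obeys a large deviation principle if
its limiting logarithmic moment generating function is finite and G\^ateaux differentiable. The
rate is the Legendre transform of that function. Our laws live on the compact set $\M$, and the other
hypotheses are Theorem~\ref{T:free} and Proposition~\ref{P:PDE}(iii). So the rate function is $I$.

If $\nu$ is admissible, Lemma~\ref{L:dual} gives $I(\nu)\leq\mathcal H(\rho\,|\,\frac1\pi m\gamma_\nu)$.
The reverse inequality follows from Lemma~\ref{L:adm}, since each bounded measurable $\eps$ is a
bounded almost everywhere limit of functions in $C_c(\D')$. If $\nu$ is not admissible, then
$I(\nu)=\infty$. This agrees with the stated formula, because $\mathcal H(\rho\,|\,\rho')=\infty$
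whenever $\rho\in L^1$ and $\rho'\notin L^1$.
\end{proof}

\begin{coro}\label{C:DOS}
For every $W\in C(\Db)$, there is exactly one $\nu_W\in\M$ with a density $\rho$ obeying
\begin{equation}\label{E:dress}
\rho=\tfrac1\pi\,m\,e^{-\eps_W}\gamma_{\nu_W}\quad\text{a.e.}
\end{equation}
Under $\PP_N^W$, the probability that $\nu_N$ lies outside a given neighbourhood of $\nu_W$ is
exponentially small in $N$.
\end{coro}

\begin{proof}
By Varadhan's lemma, $\nu_N$ obeys a large deviation principle under $\PP_N^W$ with rate
$I_W(\nu)=I(\nu)+\int W\,d\nu+f_W(0)$. As $\M$ is compact, this function has a zero. At any zero $\nu$,
the definition of $I$ gives
$$
f_{W+tV}(0)\geq f_W(0)-t\int V\,d\nu
$$
for all $V$ and $t$. So $\int V\,d\nu$ is determined by Proposition~\ref{P:PDE}(iii), and the zero is
unique. For admissible $\nu$, Lemma~\ref{L:dual} and Theorem~\ref{T:LDP} give
$I_W(\nu)=\mathcal H(\rho\,|\,\frac1\pi me^{-\eps_W}\gamma_\nu)$, which vanishes exactly when
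\eqref{E:dress} holds. Finally, every solution of \eqref{E:dress} is admissible, since $\eps_W$ is bounded.
\end{proof}

\begin{coro}\label{C:AL}
For the focusing Ablowitz--Ladik lattice under $\PP_N$, the measure $\frac1N\sum\delta_{z_j}$
converges weakly, in probability, to
$$
\frac{h}{2\pi|z|^2}\,\frac{y\coth y-1}{\sinh^2y}\,dA(z),\qquad y=h\log|z| .
$$
The same holds for the isotropic magnet in zero field, with $1+\beta$ in place of $h$.
\end{coro}

\begin{proof}
Let $u=\log(1/|z|)$. In case (i), $m=h^2|z|^{-2}\sinh^{-2}(hu)$. For the magnet, the same formula
with $1+\beta$ in place of $h$ has the properties required in Definition~\ref{D:metric}.

The function $G(u)=(hu\coth(hu)-1)/(2h)$ obeys $G''=2h^2G/\sinh^2(hu)$, together with
$G(0)=G'(0)=0$ and $G'(\infty)=\frac12$. Thus $d\nu=G''(u)\,du\,d\theta/2\pi$ belongs to $\M$, and
$$
\gamma_\nu=\frac u2-\int_0^\infty\min(u,u')\,G''(u')\,du'=G(u).
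$$
The differential equation for $G$ is now \eqref{E:dress} with $W=0$. The density outside the disk
is obtained by reflection.
\end{proof}

This is the same profile, in the variable $\log|z|$, as that found for white noise in \cite{KM}.

\begin{remark}
To compare with the physical prediction, take $\beta=h=0$ in either magnet, so that $\PP_N$ is the
normalized Liouville measure and $-I$ is the entropy. Use $p$ and its harmonic conjugate $\tilde p$
as coordinates. Then $m\,dA=p^{-2}\,dp\,d\tilde p$. Define the total density of states
$\rho^t=\gamma_\nu/\pi$ and the filling fraction $\vartheta$ by $d\nu=\vartheta\rho^t\,dp\,d\tilde p$.
Theorem~\ref{T:LDP} reads
$$
-I(\nu)=\int\rho^t\Bigl[\vartheta(1-\log\vartheta)-p^{-2}-\vartheta\log p^2\Bigr]\,dp\,d\tilde p .
$$
The bracket is the modified Boltzmann weight of \cite[Eq.~(5)]{BKI}, with $p$ as the size of the
soliton. Both of its correction terms come from the hyperbolic metric. The theorem also confirms
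that radiation is not an independent mode in these models: any $\nu$ that gives mass to the unit
circle has infinite rate.
\end{remark}

\end{document}
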